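\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Bending Teichm\"uller spaces and nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
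Bending along a fixed measured lamination $L$ maps the Teichm\"uller space of a
closed surface into its $\PSL_2\C$-character variety. Baba proved that this map
is an equivariant real-analytic symplectic embedding, and that it is proper
exactly when no closed leaf of $L$ has weight $\pi$ modulo $2\pi$.

We give a short proof of this theorem for every $L$. Both injectivity and
properness come from one elementary inequality for products of nonnegative
$2\times2$ matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hyperbolic plane in $\HH^3$ can be bent along a family of disjoint geodesics,
by angles that a transverse measure prescribes. This construction goes back to
Thurston's study of convex cores (\cite{Th}, \cite{EM}). When the data are
invariant under a Fuchsian group, it deforms the group to a representation into
$\PSL_2\C$, which need not be discrete or faithful. This paper is about
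recovering the hyperbolic surface from that representation when the bending
measure is known.

\subsection{Real bending varieties}
Let $S$ be a closed oriented surface of genus at least two. Write $\TT$ for its
Teichm\"uller space and $\chi$ for its $\PSL_2\C$-character variety. Goldman's
complex symplectic form $\omega$ on the smooth part of $\chi$ restricts to a
multiple of the Weil--Petersson form on $\TT\subset\chi$. A measured lamination
$L$ on $S$ defines the {\sf bending map} $b_L\colon\TT\to\chi$, whose value at
$\tau$ is the holonomy of $\tau$ bent along $L$. We reprove the main theorem of
Baba's paper \cite{Ba}.

\begin{thm}[Baba; Lemma \ref{equivariance} and Theorems \ref{injective},
\ref{proper}, \ref{nonproper}, \ref{symplectic} below]\label{main}
For every measured lamination $L$ on $S$ the following hold.
\begin{enumerate}
\item $b_L$ is a real-analytic embedding of $\TT$ into the smooth part of
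$\chi$, and $b_L^*\omega=\omega|_\TT$.
\item $b_L$ commutes with every mapping class that fixes $L$.
\item $b_L$ is proper if and only if no closed leaf of $L$ has weight $\pi$
modulo $2\pi$.
\end{enumerate}
\end{thm}

In \cite{Ba}, injectivity is deduced from Bonahon's theory of shear-bend
cocycles \cite{Bo}. Properness is proved by constructing length coordinates
adapted to $L$ and estimating the bent curves according to how they meet the
closed leaves. Non-properness comes from an analysis of twist parameters in the
pinched limit, and the symplectic property from complex Fenchel--Nielsen
coordinates. The proof below uses none of these steps, and no result of
\cite{Ba} or \cite{Bo}. Baba's further results, on boundary values and on
complexifications of $b_L$, are not treated here.

\subsection{A matrix inequality}
Read in frames attached to the leaves that it crosses, a Fuchsian holonomy is a
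product $A$ of nonnegative matrices. Bending inserts diagonal unitary matrices
into this product. If the total bending is $\theta\le\pi$, the new product $C$
satisfies
\[
\cos(\theta/2)\,A\;\le\;\Re C\;\le\;|C|\;\le\;A
\]
entry by entry. The loss is quadratic in $\theta$, so it disappears when a curve
is cut into many pieces. This recovers the lengths on $\tau$ from $b_L(\tau)$
and proves injectivity. The factor $\cos(\theta/2)$ does not depend on $\tau$
and is positive for all $\theta<\pi$. This gives properness and accounts for the
exceptional weight.

Several ingredients have earlier sources. Nonnegative transition matrices are
familiar from shear coordinates and from Fock--Goncharov \cite{FG}. For
punctured surfaces, Barman and Gupta \cite{BG} use the upper bound $|C|\le A$ to
dominate complex representations by positive ones; our arguments depend on the
lower bound. Lengths of slightly bent curves were estimated geometrically by
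Canary--Epstein--Green \cite{CEG}, Series \cite{Se} and Lecuire \cite{Le}. From
\cite{Ba} we keep three ideas: to test properness on loops of small transverse
measure, to pinch a leaf of weight $\pi$, and to prove the symplectic property
first for weighted loops. The analytic and Hamiltonian nature of bending is due
to Kerckhoff \cite{Ke}, Kourouniotis \cite{Ko} and Platis \cite{Pl}, among
others. We include a normal families argument of their kind to make the proof
complete.

\subsection{Outline of the paper}
In \S\ref{sPrelim} we fix notation and state the standard facts that we use.
In \S\ref{sMatrices} we prove the matrix inequality and its first consequences.
Injectivity is proved in \S\ref{sInjective}, properness in \S\ref{sProper}, and
non-properness in \S\ref{sNonproper}. In \S\ref{sSymplectic} we prove
analyticity and the symplectic property, and deduce Theorem \ref{main}.

\section{Preliminaries}\label{sPrelim}

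Put $\Gamma=\pi_1(S)$. We use the same letter for a point $\tau\in\TT$ and for a
Fuchsian representation $\Gamma\to\PSL_2\R$ defining it. We regard the upper
half-plane $\HH^2$ as a plane in $\HH^3$, with base point $o=i$. Then
\begin{equation}\label{norm}
2\cosh d(o,Co)=\sum_{j,k}|C_{jk}|^2\qquad(C\in\SL_2\C).
\end{equation}

\subsection{Measured laminations} (See \cite{Th}, \cite{CEG}.)
Realize $L$ geodesically on $\tau$ and lift it to $\HH^2$. A {\sf plaque} is a
complementary component of the lift, and a {\sf stratum} is a plaque or a leaf.
A leaf in $\HH^2$ is {\sf periodic} if it covers a closed leaf.

The support of $L$ is a finite disjoint union of minimal laminations. The closed
leaves are exactly the isolated leaves, and exactly the atoms of the measure.
There are finitely many $\Gamma$-orbits of plaques, and the plaques meet each
transverse segment in a dense set. A closed geodesic minimizes transverse
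measure in its free homotopy class.

Given $\tau,\tau'\in\TT$, the markings provide an equivariant quasi-isometric
homeomorphism $h$ of $\HH^2$. It takes each leaf for $\tau$ to within bounded
distance of a leaf for $\tau'$. We use this correspondence to identify the
strata for all points of $\TT$.

A closed leaf of weight $\pi$ modulo $2\pi$ is called a {\sf fold}. Let $\mu$ be
the transverse measure obtained from that of $L$ by replacing the weight $w$ of
each closed leaf with $\operatorname{dist}(w,2\pi\Z)\in[0,\pi]$. (Leaves whose
new weight is zero are still called leaves.) For strata $P$ and $Q$, let
$\mu(P,Q)$ be the $\mu$-measure of the leaves, other than $P$ and $Q$, that
separate $P$ from $Q$. This number is independent of $\tau$. In this notation a
point stands for the stratum containing it. Unless $Q$ is a periodic leaf,
\[
\mu(P,P')\le\mu(P,Q)+\mu(Q,P').
\]

\subsection{Bending deformation}\label{sBending} (See \cite{EM}, \cite{Ko}.)
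Let $H=\{\Re z\ge0\}\subset\HH^2$, with $\partial H$ oriented from $0$ to
$\infty$, and let $D(w)=\operatorname{diag}(e^{iw/2},e^{-iw/2})$. For a
half-plane $K=FH$ with $F\in\PSL_2\R$, the rotation by $w$ about $\partial K$ is
$R(K,w)=FD(w)F^{-1}$.

Let $P,Q$ be strata. Each leaf $l$ separating them bounds a closed half-plane
$K_l$ containing $Q$, and these half-planes are nested. Divide the separating
leaves into consecutive groups, ordered from $P$ to $Q$. Let $l_k$ be a leaf of
the $k$-th group and $w_k$ the $L$-measure of that group. As the division
becomes finer, the products
\begin{equation}\label{product}
R(K_{l_1},w_1)\cdots R(K_{l_N},w_N)
\end{equation}
converge to an element $B(P,Q)\in\PSL_2\C$. In a fine division each periodic
leaf is a group by itself, and its weight matters only modulo $2\pi$. So we may
take the $w_k$ to be real numbers with $\sum|w_k|=\mu(P,Q)$.

The {\sf bent surface} is a $1$-Lipschitz map $\beta\colon\HH^2\to\HH^3$,
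defined up to composition with $\PSL_2\C$. For any strata $P,Q$ it can be
normalized to be the identity on $P$ and $B(P,Q)$ on $Q$. It is equivariant
under a representation $\rho$, and $b_L(\tau)=[\rho]$. If $\beta$ is the
identity on a plaque $P$, then
\[
\rho(\gamma)=B(P,\gamma P)\,\tau(\gamma).
\]
If the axis of $\gamma$ crosses no leaf, then $\gamma$ preserves a plaque, so
$\rho(\gamma)$ is conjugate to $\tau(\gamma)$.

Every $L$ is a limit of weighted simple loops $L_n$, and then
$b_{L_n}(\tau)\to b_L(\tau)$ for each $\tau$. This limit is the definition of
$b_L$ in \cite{Ba}.

\begin{lemma}\label{equivariance}
If a mapping class $g$ fixes $L$, then $b_L(g\tau)=g\,b_L(\tau)$.
\end{lemma}
\begin{proof}
The bent surface depends only on the hyperbolic surface and its measured
lamination, and not on the marking. Hence $b_{gL}(g\tau)=g\,b_L(\tau)$.
\end{proof}

\subsection{The character variety and Goldman's form}\label{sCharacter}
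(See \cite{Go}, \cite{HP}.)
Let $\RR=\operatorname{Hom}(\Gamma,\PSL_2\C)$, so that $\chi$ is the affine
quotient of $\RR$ by conjugation. As for every affine quotient by a complex
reductive group, each compact subset of $\chi$ is the image of a compact subset
of $\RR$ \cite{Sc}. If $\rho$ fixes no point of $\CP^1$, the fiber over $[\rho]$
is the conjugacy class of $\rho$. If in addition $\rho$ has trivial centralizer,
then $[\rho]$ is a smooth point of $\chi$.

Tangent vectors to $\RR$ at $\rho$ are cocycles
$u,v\colon\Gamma\to\mathfrak{sl}_2\C$. The number $\omega(u,v)$ is the value of
the $2$-cocycle
$(a,b)\mapsto\tr\big(u(a)\operatorname{Ad}_{\rho(a)}v(b)\big)$ on the
fundamental class of $S$. Thus the pull-back of $\omega$ by any smooth family of
representations is defined, and it is a polynomial in the values and first
derivatives of the family. The form $\omega|_\TT$ is nondegenerate, and
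Fenchel--Nielsen twists preserve it \cite{Wo}.

\subsection{Fuchsian groups}\label{sFuchsian}
Abelian subgroups of $\Gamma$ are cyclic, and two noncommuting elements freely
generate a free group. The map $\TT\to\R^\Gamma$ given by translation lengths is
injective and proper \cite{FLP}. If $X,Y$ generate a nonelementary discrete
group, then J{\o}rgensen's inequality \cite{Jo} states that
\[
|\tr^2X-4|+|\tr[X,Y]-2|\ge1.
\]
Finally, limit sets move holomorphically \cite{Su}. That is, a Fuchsian
representation $\tau$ has a smooth neighborhood $U\subset\RR$ and injections
$f_\sigma\colon\partial\HH^2\to\CP^1$, for $\sigma\in U$, such that $f_\sigma$
conjugates $\tau$ to $\sigma$, and $f_\sigma(\xi)$ is continuous in
$(\sigma,\xi)$ and holomorphic in $\sigma$.

\section{Bending and nonnegative matrices}\label{sMatrices}

Inequalities, real parts and absolute values of matrices are taken entry by
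entry. Note that $|C|$ is well defined for $C\in\PSL_2\C$.

\begin{proposition}\label{key}
Let $P,Q$ be strata with $\theta=\mu(P,Q)\le\pi$. Let $F,F'\in\PSL_2\R$ satisfy
$FH\supset F'H$, and $FH\supset K_l\supset F'H$ for every leaf $l$ separating
$P$ from $Q$. Then $A=F^{-1}F'$ and $C=F^{-1}B(P,Q)F'$ have lifts to $\SL_2\C$
such that $A\ge0$ and
\[
\cos(\theta/2)\,A\le\Re C\le|C|\le A.
\]
\end{proposition}

\begin{proof}
The inequalities pass to limits, so we may replace $B(P,Q)$ with a product
\eqref{product}. Write $K_{l_k}=F_kH$, and put $F_0=F$ and $F_{N+1}=F'$. Each
$A_k=F_k^{-1}F_{k+1}$ maps $H$ into itself. It therefore maps $[0,\infty]$ into
itself, and has a lift with nonnegative entries. We have
\[
A=A_0A_1\cdots A_N,\qquad C=A_0D(w_1)A_1\cdots D(w_N)A_N.
\]
Multiplying out, we write an entry of $A$ as a sum of nonnegative terms. The
same entry of $C$ is the sum of the same terms, each multiplied by a number
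$e^{i\phi}$ with $\phi=\frac12\sum\pm w_k$. Since
$|\phi|\le\theta/2\le\pi/2$, the inequalities follow.
\end{proof}

\begin{corollary}\label{estimates}
Let $\beta$ be the bent surface of $\tau\in\TT$, with holonomy $\rho$, and let
$\theta\le\pi$.
\begin{enumerate}
\item If $x,y\in\HH^2$ and $\mu(x,y)\le\theta$, then
$\cosh d(\beta x,\beta y)\ge\cos^2(\theta/2)\cosh d(x,y)$.
\item If $P$ is a plaque and $\mu(P,\gamma P)\le\theta$, then
$|\tr\rho(\gamma)|\ge\cos(\theta/2)\,|\tr\tau(\gamma)|$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If no leaf separates $x$ from $y$, the two distances are equal. Otherwise,
since the $K_l$ are nested, there is a half-plane with $x$ on its boundary that
contains them all, and a half-plane with $y$ on its boundary that lies in them
all. Write these as $FH$ and $F'H$, with $Fo=x$ and $F'o=y$. Then
$d(x,y)=d(o,Ao)$ and $d(\beta x,\beta y)=d(o,Co)$. Apply Proposition \ref{key}
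and \eqref{norm}.

(2) By \S\ref{sBending} we may assume that the axis of $\gamma$ crosses a leaf.
Since closed geodesics minimize transverse measure, we may also assume that $P$
meets the axis. The axis leaves $P$ toward $\gamma P$ through a leaf $l$. Take
$FH=K_l$ and $F'=\tau(\gamma)F$. Then $A$ is conjugate to $\tau(\gamma)$, and $C$
to $\rho(\gamma)$. Proposition \ref{key} gives
$\Re\tr C\ge\cos(\theta/2)\tr A$.
\end{proof}

For a plaque $P$ and $\ep>0$, put
$E(P,\ep)=\{\gamma\in\Gamma\mid\mu(P,\gamma P)<\ep\}$. These elements already
act irreducibly, even in a limit of bent representations.

\begin{lemma}\label{irreducible}
Let $\rho_n$ be the holonomy of a bent surface of $\tau_n\in\TT$, and suppose
that $\rho_n\to\rho$ in $\RR$. For every plaque $P$ and every $\ep>0$, no point
or pair of points in $\CP^1$ is invariant under all of $\rho(E(P,\ep))$.
\end{lemma}

\begin{proof}
We may assume $\ep\le1/260$. We first find noncommuting $a,b\in E(P,\ep)$. If all
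boundary leaves of $P$ are periodic, then $P$ covers a component of the
complement of the closed leaves, and its stabilizer is nonabelian. Otherwise $P$
has a nonperiodic boundary leaf $l$. Its image in $S$ is not isolated and is
dense in its minimal component, so there are translates $\gamma_jl\ne l$
converging to $l$. Then $\mu(P,\gamma_jP)\le\mu(l,\gamma_jl)\to0$. The orbit of
a geodesic under a cyclic subgroup of $\Gamma$ can accumulate on no geodesic but
the axis, and $l$ is not an axis. So $E(P,\ep)$ lies in no cyclic subgroup, and
it contains noncommuting elements.

Put $u=[[a,b],[a^{-1},b]]$ and $v=[u^4,a]$. In the free group
$\langle a,b\rangle$, the element $u$ does not commute with $a$. Both $u$ and
$v$ are words of length at most $130$, so both lie in $E(P,1/2)$.

Suppose that $\rho(a)$ and $\rho(b)$ preserve a point or a pair of points. The
stabilizer of such a set has abelian commutator subgroup, so
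$\rho(u)=\rho(v)=1$. Put $X=\tau_n(u)$ and $Y=\tau_n(a)$. As
$2/\cos(1/4)<2.1$, Corollary \ref{estimates}(2) gives, for large $n$,
\[
2<|\tr X|<2.1,\qquad |\tr[X^4,Y]|<2.1.
\]
By J{\o}rgensen's inequality, $|\tr[X,Y]-2|\ge1/2$. Diagonalizing $X$ shows that
\[
\tr[X^2,Y]-2=(\tr X)^2\,(\tr[X,Y]-2).
\]
Applying this to $X$ and to $X^2$, we get $|\tr[X^4,Y]-2|\ge8$, a contradiction.
\end{proof}

Apply the lemma to a constant sequence. A nontrivial element centralizing $\rho$
would have one or two fixed points, forming a $\rho$-invariant set. So
\S\ref{sCharacter} yields the following.

\begin{corollary}\label{smooth}
Each $b_L(\tau)$ is a smooth point of $\chi$, and all its representatives in
$\RR$ are conjugate.
\end{corollary}

\section{Injectivity of the bending maps}\label{sInjective}

\begin{theorem}\label{injective}
The map $b_L$ is injective.
\end{theorem}

\begin{proof}
Suppose that $b_L(\tau)=b_L(\tau')$. By Corollary \ref{smooth}, we may normalize
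the bent surfaces $\beta,\beta'$ to have the same holonomy $\rho$. The
equivariant maps $\beta$ and $\beta'\circ h$ are a bounded distance apart, since
$S$ is compact. Hence $\beta(l)=\beta'(l)$, as oriented geodesics, for every
oriented leaf $l$.

It suffices to show that $|\tr\tau(\gamma)|=|\tr\tau'(\gamma)|$ for each
$\gamma\ne1$. If the axis of $\gamma$ crosses no leaf, both numbers equal
$|\tr\rho(\gamma)|$. Otherwise let $l_0$ be a leaf crossing the axis, and put
$\Theta=\mu(l_0,\gamma l_0)$. Given $\ep\in(0,1)$, choose leaves
$l_0,l_1,\dots,l_N=\gamma l_0$, in order along the axis, with
$\theta_k=\mu(l_{k-1},l_k)\le\ep$. This is possible because we may include the
finitely many periodic leaves between $l_0$ and $\gamma l_0$, and $\mu$ has no
other atoms.

Choose $F_k\in\PSL_2\R$ taking $H$ to the side of $l_k$ that contains the
attracting end of the axis. Choose $G_k\in\PSL_2\C$ agreeing with
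$\beta\circ F_k$ on $\partial H$. We take $F_N=\tau(\gamma)F_0$ and
$G_N=\rho(\gamma)G_0$. Define
\[
T=\tr\Big(\,|G_0^{-1}G_1|\;|G_1^{-1}G_2|\cdots|G_{N-1}^{-1}G_N|\,\Big).
\]
The element $G_{k-1}^{-1}G_k$ is obtained from
$F_{k-1}^{-1}B(l_{k-1},l_k)F_k$ by multiplying on both sides by rotations about
$\partial H$. These are diagonal unitary matrices, and do not change the
absolute values of entries. So Proposition \ref{key} gives
\[
\cos(\theta_k/2)\,|F_{k-1}^{-1}F_k|\le|G_{k-1}^{-1}G_k|\le|F_{k-1}^{-1}F_k|.
\]
The matrix $|F_{k-1}^{-1}F_k|$ is a lift of $F_{k-1}^{-1}F_k$, so the product of
these matrices is a nonnegative lift of $F_0^{-1}\tau(\gamma)F_0$. Also
$\prod\cos(\theta_k/2)\ge1-\sum\theta_k^2/8\ge1-\ep\Theta/8$. Therefore
\begin{equation}\label{recover}
(1-\ep\Theta/8)\,|\tr\tau(\gamma)|\le T\le|\tr\tau(\gamma)|.
\end{equation}

Make the same construction for $\tau'$, with the same leaves, obtaining $G_k'$
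and $T'$. Both $G_k$ and $G_k'$ take $\partial H$ to the oriented geodesic
$\beta(l_k)$. So $G_k'=G_k\Delta_k$ with $\Delta_k$ diagonal and
$\Delta_N=\Delta_0$. Then
\[
|G_{k-1}'^{\,-1}G_k'|=|\Delta_{k-1}|^{-1}\,|G_{k-1}^{-1}G_k|\,|\Delta_k|,
\]
and the diagonal factors cancel in the trace. Thus $T'=T$. Letting $\ep\to0$ in
\eqref{recover} for $\tau$ and for $\tau'$ completes the proof.
\end{proof}

\section{Properness of the bending maps}\label{sProper}

Let $\chi_L\subset\chi$ be the open set on which $\tr^2\rho(m)\ne4$ for every
fold $m$. It contains $b_L(\TT)$, because bending preserves the conjugacy class
of the holonomy of a closed leaf. If $L$ has no fold, then $\chi_L=\chi$.

\begin{theorem}\label{proper}
If $b_L(\tau_n)$ converges in $\chi_L$, then $\tau_n$ has a convergent
subsequence in $\TT$.
\end{theorem}

\begin{proof}
By \S\ref{sCharacter} and Corollary \ref{smooth}, we may pass to a subsequence
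and normalize the bent surfaces $\beta_n$ so that their holonomies $\rho_n$
converge to some $\rho\in\RR$. Choose $\theta\in(0,\pi)$ exceeding the
$\mu$-weight of every closed leaf that is not a fold. Choose $\ep>0$ with
$\theta+2\ep<\pi$. By Corollary \ref{estimates}(1), there is a constant $c$,
independent of $n$, such that
\begin{equation}\label{coarse}
d(x,y)-c\le d(\beta_nx,\beta_ny)\le d(x,y)
\quad\text{whenever }\mu(x,y)\le\theta+2\ep.
\end{equation}

An {\sf anchor} for a plaque $P$ is a sequence of points $x_n$, in the universal
covers of the $\tau_n$, such that $\mu(P,x_n)<\ep$ and $\beta_n(x_n)$ is bounded
in $\HH^3$. Since $\rho_n$ converges, $\tau_n(\gamma)x_n$ is then an anchor for
$\gamma P$.

\begin{claim}
After passing to a subsequence, every plaque has an anchor.
\end{claim}
\begin{proof}
There are finitely many orbits of plaques, so it is enough to treat one plaque
$P$. Pick any points $p_n\in P$. We may assume that $\beta_n(p_n)$ converges to
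a point $\xi\in\HH^3\cup\CP^1$. If $\xi\in\HH^3$, then $p_n$ is an anchor.

Otherwise Lemma \ref{irreducible} gives $\gamma\in E(P,\ep)$ with
$\rho(\gamma)\xi\ne\xi$. The segment $s_n=[p_n,\tau_n(\gamma)p_n]$ has
$\mu$-measure less than $\ep$. By \eqref{coarse}, the paths $\beta_n(s_n)$ are
quasi-geodesics with uniform constants, so they are within bounded Hausdorff
distance of the geodesic segments joining their endpoints. These endpoints
converge to the distinct points $\xi$ and $\rho(\gamma)\xi$. Hence the paths all
meet one compact set, and the corresponding points $x_n\in s_n$ form an anchor.
\end{proof}

\begin{claim}
If $x_n$ and $y_n$ are anchors for plaques $P$ and $Q$, then $d(x_n,y_n)$ is
bounded.
\end{claim}
\begin{proof}
If $\mu(P,Q)\le\theta$, and in particular if $P=Q$, this follows from
\eqref{coarse}.

Next suppose that $P$ and $Q$ are adjacent along a lift $l$ of a fold. Let
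$\alpha$ generate the stabilizer of $l$. The element $\rho_n(\alpha)$ is a
translation along $\beta_n(l)$. Since $[\rho]\in\chi_L$, we have
$\tr^2\rho(\alpha)>4$, so the axes $\beta_n(l)$ converge. Thus there are points
$z_n\in l$ with $\beta_n(z_n)$ bounded. They form an anchor for both $P$ and
$Q$, and the first case bounds $d(x_n,z_n)$ and $d(z_n,y_n)$.

In general, a segment from $P$ to $Q$ crosses finitely many periodic leaves, and
$\mu$ has no other atoms on it. So $P$ and $Q$ are joined by a finite chain of
plaques, independent of $n$, in which each consecutive pair falls under one of
the two cases. Choose an anchor for each plaque of the chain and add the bounds.
\end{proof}

Fix an anchor $x_n$. By the second claim, $d(x_n,\tau_n(\gamma)x_n)$ is bounded
for each $\gamma\in\Gamma$. So each closed geodesic has bounded length on
$\tau_n$, and the $\tau_n$ lie in a compact subset of $\TT$.
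\end{proof}

\section{Non-properness}\label{sNonproper}

\begin{theorem}\label{nonproper}
If $L$ has a fold $m$, then $b_L\colon\TT\to\chi$ is not proper.
\end{theorem}

\begin{proof}
Take a pants decomposition containing $m$. For $0<t\le1$, give $m$ length $t$
and the other cuffs length $1$. The seams of a pair of pants (the common
perpendiculars of its boundary components) bisect each boundary component. Glue
the pants so that the ends of the seams match, in a pattern independent of $t$.
This gives surfaces $\tau_t\in\TT$ on which the seams and half-cuffs are the
edges of one fixed decomposition of $S$ into right-angled hexagons. As $t\to0$,
the surface $\tau_t$ leaves every compact subset of $\TT$. We show that
$b_L(\tau_t)$ stays in a compact set. Below, $O(1)$ denotes a quantity bounded
independently of $t$.

Define $r>0$ by $\cosh r=\coth(t/2)$, so that $r=\log(1/t)+O(1)$. A seam joining
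cuffs of lengths $2a$ and $2b$, in a pair of pants whose third cuff has length
$2c$, has length $s$ given by
\[
\cosh s=\frac{\cosh a\cosh b+\cosh c}{\sinh a\sinh b}.
\]
So a seam with $k\in\{0,1,2\}$ ends on $m$ has length $kr+O(1)$.

No other leaf comes closer than $r$ to a lift $l$ of $m$. Indeed, take
$l=\partial H$. As $l$ is isolated, another leaf shares no endpoint with it, and
by symmetry we may assume that its endpoints are $0<p<q<\infty$. It does not
cross its image under $z\mapsto e^tz$, so $q\le e^tp$. The hyperbolic cosine of
its distance to $l$ is $(q+p)/(q-p)\ge\coth(t/2)$.

Let $\beta_t$ be the bent surface of $\tau_t$, with holonomy $\rho_t$. We define
a $\rho_t$-equivariant map $\varphi_t$ from the vertices of the lifted hexagons
to $\HH^3$. If a vertex $v$ lies on no lift of $m$, put
$\varphi_t(v)=\beta_t(v)$. If $v$ lies on a lift $l$ of $m$, let $v^+$ and $v^-$
be the points at distance $r$ from $v$ on the perpendicular to $l$. The only
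leaf separating them is $l$, and the rotation by $\pi$ about $l$ exchanges them.
So we may put
\[
\varphi_t(v)=\beta_t(v^+)=\beta_t(v^-).
\]
Since $\beta_t$ is $1$-Lipschitz, the distance between the $\varphi_t$-images of
the ends of an edge is at most
\begin{itemize}
\item $|s-kr|$, for a seam of length $s$ with $k$ ends on $m$;
\item $(t/2)\cosh r=(t/2)\coth(t/2)$, for a half of $m$;
\item $1/2$, for any other half-cuff.
\end{itemize}
All three bounds are $O(1)$. Fix a vertex $v$ and normalize $\beta_t$ so that
$\varphi_t(v)=o$. For each $\gamma\in\Gamma$, an edge path independent of $t$
joins $v$ to $\gamma v$, so $d(o,\rho_t(\gamma)o)=O(1)$. Hence the $\rho_t$ lie
in a compact subset of $\RR$.
\end{proof}

\section{Analyticity and symplectic property}\label{sSymplectic}

\begin{theorem}\label{symplectic}
The map $b_L$ is real-analytic, and $b_L^*\omega=\omega|_\TT$.
\end{theorem}

\begin{proof}
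Fix a Fuchsian representation $\tau$, and take a small neighborhood $U$ and maps
$f_\sigma$ as in \S\ref{sFuchsian}. The representations in $U$ with values in
$\PSL_2\R$ form a real-analytic submanifold $U_\R$, and $U_\R\to\TT$ is a
real-analytic submersion. For a half-plane $K=FH$, let
$J_\sigma(K)\in\mathfrak{sl}_2\C$ have eigenvalue $1/2$ on the line
$f_\sigma(F\infty)$ and $-1/2$ on the line $f_\sigma(F0)$. This matrix is
continuous in $(\sigma,K)$ and holomorphic in $\sigma$.

Let $L_n\to L$ be simple loops with weights $w_n$. Realize them on $\tau$, and
choose $x\in\HH^2$ on none of their lifts. For $\gamma\in\Gamma$, let
$K_1\supset\dots\supset K_N$ be the half-planes containing $\tau(\gamma)x$ but
not $x$ that are bounded by lifts of $L_n$. Put
\[
\Phi_n(\sigma,z)(\gamma)=
e^{zw_nJ_\sigma(K_1)}\cdots e^{zw_nJ_\sigma(K_N)}\,\sigma(\gamma).
\]
This is the usual complex twist, a holomorphic map
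$\Phi_n\colon U\times\C\to\RR$. For $\sigma\in U_\R$, it represents a
Fenchel--Nielsen twist of $\sigma$ when $z$ is real, and it represents
$b_{L_n}(\sigma)$ when $z=i$.

Let $X,Y$ be tangent vectors to $U_\R$ at one point. The function
$z\mapsto(\Phi_n(\cdot,z)^*\omega)(X,Y)$ is entire. It equals $\omega(X,Y)$ for
real $z$, because twists preserve $\omega|_\TT$. So it is constant, and
\begin{equation}\label{pullback}
\Phi_n(\cdot,i)^*\omega=\omega\quad\text{on }U_\R.
\end{equation}

For fixed $\gamma$, the numbers $Nw_n$ are bounded since $L_n$ converges. The
geodesics $\partial K_j$ meet the fixed segment $[x,\tau(\gamma)x]$, so the
matrices $J_\sigma(K_j)$ are bounded, locally uniformly in $\sigma$. As
$\|e^Z\|\le e^{\|Z\|}$ in the operator norm, the maps $\Phi_n(\cdot,i)$ are
locally uniformly bounded. By Montel's theorem a subsequence converges, together
with its derivatives, to a holomorphic map $\Phi\colon U\to\RR$. For
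$\sigma\in U_\R$ we have $[\Phi(\sigma)]=\lim b_{L_n}(\sigma)=b_L(\sigma)$. Thus
$b_L$ is real-analytic, and \eqref{pullback} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{smooth} and Theorem \ref{symplectic}, $b_L$ is a real-analytic
map into the smooth part of $\chi$ with $b_L^*\omega=\omega|_\TT$. It is an
immersion because $\omega|_\TT$ is nondegenerate. By Theorems \ref{injective}
and \ref{proper}, it is an injective proper map into the open set $\chi_L$, and
hence a homeomorphism onto its image. This proves (1). Assertion (2) is Lemma
\ref{equivariance}. If $L$ has no fold, then $\chi_L=\chi$ and $b_L$ is proper.
If $L$ has a fold, then $b_L$ is not proper by Theorem \ref{nonproper}. This
proves (3).
\end{proof}

\end{document}
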